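\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\tZ}{\widetilde{\mathbb{Z}}}
\newcommand{\MA}{\mathbb{A}}
\newcommand{\MB}{\mathbb{B}}

\begin{document}

\title{A short proof that a finitely generated free metabelian group is regularly bi-interpretable with $\Z$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Kharlampovich and Miasnikov that a free metabelian group of finite rank $n\geq 2$ is regularly, strongly and injectively bi-interpretable with $\Z$. We also recover their description of the groups elementarily equivalent to it.
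\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we give a short proof of a theorem of Kharlampovich and Miasnikov \cite{KM}: a free metabelian group $G$ of finite rank $n\geq 2$ is regularly, strongly and injectively bi-interpretable with the ring $\Z$ (Theorem \ref{th:main}). The proof rests on two first-order formulas. The first defines at once a copy of $\Z$ and its action on the commutator subgroup $G'$. The second says that an element $g$ is the value of a given word at a given tuple. It does so by examining the commutators $[z,g]$, which lie in $G'$, instead of $g$ itself. The bi-interpretation and the absolute definability of the set of bases of $G$ follow directly. The only outside results we need are the Magnus embedding and the definability of computable relations in $\Z$. In the last section we deduce, as in \cite{KM}, that the groups elementarily equivalent to $G$ are its non-standard models $G(\tZ)$ with $\tZ\equiv\Z$, and we obtain their normal forms, multiplication and exponentiation.

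\section{Interpretations and regular bi-interpretability}

We follow the terminology of \cite{DM} and \cite[Section 2]{KM}. All our interpretations are injective, that is, they involve no quotient by an equivalence relation, so we state the definitions in that case.

An \emph{injective interpretation} of a structure $\MA$ in a structure $\MB$, with parameters $p$, is a list $\Gamma$ of formulas which define in $\MB$, using $p$, a set of tuples and operations on it that form a structure $\Gamma(\MB,p)\cong\MA$. Any isomorphism $\Gamma(\MB,p)\to\MA$ is called a \emph{coordinate map}. A definition or an interpretation is \emph{absolute} if it has no parameters. An interpretation is \emph{regular}, and is written $(\Gamma,\varphi)$, if it works for every $p$ in a non-empty set $\varphi(\MB)$ defined by a formula $\varphi$ without parameters. Every first-order statement about $\Gamma(\MB,p)$ translates into one about $p$ in $\MB$.

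\begin{definition}\label{def:bi}
Let $\Gamma$ be an absolute injective interpretation of $\MA$ in $\MB$, and let $(\Delta,\psi)$ be a regular injective interpretation of $\MB$ in $\MA$. They form a \emph{regular injective bi-interpretation} if there are formulas $\theta_\MA$ and $\theta_\MB$ such that
\begin{enumerate}
\item[1)] for every $q\in\psi(\MA)$, the formula $\theta_\MA(\cdot,\cdot,q)$ defines in $\MA$ an isomorphism $\Gamma(\Delta(\MA,q))\to\MA$;
\item[2)] for every $t\in\psi(\Gamma(\MB))$, the formula $\theta_\MB(\cdot,\cdot,t)$ defines in $\MB$ an isomorphism $\Delta(\Gamma(\MB),t)\to\MB$.
\end{enumerate}
The bi-interpretation is \emph{strong} if, moreover,
\begin{enumerate}
\item[3)] for every $q\in\psi(\MA)$ there are coordinate maps $\mu_\Gamma\colon\Gamma(\MB)\to\MA$ and $\mu_\Delta\colon\Delta(\MA,q)\to\MB$ such that the isomorphism in 1) is $\mu_\Gamma\circ\mu_\Delta$, and the isomorphism in 2) for $t=\mu_\Gamma^{-1}(q)$ is $\mu_\Delta\circ\mu_\Gamma$.
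\end{enumerate}
\end{definition}

This is the definition of \cite{KM} in the case where $\Gamma$ has no parameters. We shall use the following classical fact, which combines G\"odel's theorem for $\mathbb N$ (see \cite{Kaye}) with Lagrange's four-square theorem.

\begin{theorem}\label{th:godel}
Every computable relation on $\Z$ is absolutely definable in the ring $\Z$.
\end{theorem}

\section{Bi-interpretation of a free metabelian group with $\Z$}

Bi-interpretability of $G$ and $\Z$ with parameters was announced by Khelif \cite{Khelif}. His argument, recorded in \cite{Nies}, treats $G'$ as a free module, which it is only for $n=2$. Kharlampovich, Myasnikov and Sohrabi \cite{KMS} proved the result for all $n\geq2$, and the regular, strong and injective version is due to \cite{KM}. See \cite{KMO} for a similar theorem on wreath products of free abelian groups.

The proof in \cite{KM} obtains $\Z$ as the largest ring of scalars of a bilinear map, using Roman'kov's theorem on verbal width. It then defines exponentiation on $G$ with the help of Mal'cev's description of centralizers, interprets the action of Laurent polynomials on $G'$, and develops normal forms and a collection process to recognize bases. Lemmas \ref{le:exp} and \ref{le:word} below replace all of these steps.

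Several ideas come from earlier work. Testing an identity in $G'$ by substituting integers for the variables is the method of \cite[Lemma 4.24]{KMS} and \cite{KM}; see also \cite{Nies}. The congruence $(t^m-1)/(t-1)\equiv m \pmod{t-1}$ is a classical coding device, applied to Baumslag--Solitar groups in \cite{KMS}. Lemma \ref{le:exp} is related to the definition of powers in $G'$ in \cite{KM}, which presupposes arithmetic and powers outside $G'$, and its proof uses Kronecker's substitution. The integers $d_j(w,k)$ below are values of Fox derivatives \cite{Fox}.

\subsection{Preliminaries for free metabelian groups}

Fix a basis $x=(x_1,\dots,x_n)$ of $G$, where $n\geq 2$. Put $M=G'$, write $\bar g$ for the image of $g$ in $G/M$, and let $a_i=\bar x_i$. The group ring of $G/M$ is the integral domain
\[
R=\Z[a_1^{\pm1},\dots,a_n^{\pm1}].
\]
The group $M$ is an $R$-module under $u\bar g=g^{-1}ug$. We usually write it additively, so that $mu$ and $u^m$ denote the same element for $m\in\Z$. With $[g,h]=g^{-1}h^{-1}gh$, we have
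\begin{equation}\label{eq:comm}
[u,g]=u(\bar g-1),\qquad [z,gh]=[z,g]\,\bar h+[z,h]
\end{equation}
for $u\in M$ and $z,g,h\in G$. Let $e_1,\dots,e_n$ be the standard basis of $R^n$.

\begin{theorem}[Magnus \cite{Magnus}]
The assignment $x_i\mapsto\left(\begin{smallmatrix}a_i&0\\ e_i&1\end{smallmatrix}\right)$ extends to an injective homomorphism $g\mapsto\left(\begin{smallmatrix}\bar g&0\\ D(g)&1\end{smallmatrix}\right)$ on $G$, where $D(g)\in R^n$.
\end{theorem}

In particular, the word problem in $G$ is decidable. Multiplying matrices gives
\begin{equation}\label{eq:D}
D(gh)=D(g)\bar h+D(h),\qquad D([x_i,x_j])=(a_j-1)e_i-(a_i-1)e_j,
\end{equation}
and shows that $D$ restricts to an embedding of $R$-modules $M\to R^n$. \emph{We regard $M$ as a submodule of $R^n$.} Thus $M$ is torsion-free over $R$, and $[x_2,x_1]\neq0$.

\begin{lemma}\label{le:center}
The subgroup $M$ is absolutely definable in $G$, and the center of $G$ is trivial.
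\end{lemma}

\begin{proof}
If $g$ commutes with $[x_2,x_1]$, then $[x_2,x_1](\bar g-1)=0$, so $g\in M$. Hence $M$ is the set of elements that commute with all commutators. A central element $u$ thus lies in $M$, and $u(a_1-1)=0$ gives $u=0$.
\end{proof}

\subsection{Interpretation of $\Z$ and of $\Z$-exponentiation in $G'$}

\begin{lemma}\label{le:exp}
Let $c,c',u,u'\in M$ with $c\neq0$. There is an integer $m$ with $c'=mc$ and $u'=mu$ if and only if for every $g\in G$ there is $h\in G$ such that
\begin{equation}\label{eq:exp}
c'(\bar g-1)\equiv c(\bar h-1),\qquad u'(\bar g-1)\equiv u(\bar h-1)\pmod{M(\bar g-1)^2}.
\end{equation}
\end{lemma}

\begin{proof}
For all $g\in G$ and $m\in\Z$ we have
\begin{equation}\label{eq:binom}
\bar g^m-1\equiv m(\bar g-1)\pmod{R(\bar g-1)^2}.
\end{equation}
So if $c'=mc$ and $u'=mu$, then $h=g^m$ satisfies \eqref{eq:exp}.

For the converse, let $T$ be the finite set of monomials occurring in the coordinates of $c,c',u,u'$. Choose $N$ greater than all differences between exponents of $a_1$ in members of $T$, and take $g=x_1^Nx_2$. Let $\rho$ be the endomorphism of $R$ that sends $a_2$ to $a_1^{-N}$ and fixes the other $a_i$, applied to $R^n$ coordinatewise. The monomials that $\rho$ sends to $1$ are exactly the powers of $\bar g$. By the choice of $N$, it therefore sends distinct members of $T$ to distinct monomials. Hence $\rho$ is injective on the additive group generated by $c,c',u,u'$.

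Let $h$ satisfy \eqref{eq:exp} for this $g$. Applying $\rho$ to the first congruence gives $\rho(c)(\rho(\bar h)-1)=0$. Since $\rho(c)\neq0$, we get $\rho(\bar h)=1$, so $\bar h=\bar g^m$ for some $m\in\Z$. By \eqref{eq:exp} and \eqref{eq:binom}, both $(c'-mc)(\bar g-1)$ and $(u'-mu)(\bar g-1)$ lie in $M(\bar g-1)^2$. Cancel $\bar g-1$ and apply $\rho$. This gives $\rho(c'-mc)=\rho(u'-mu)=0$, whence $c'=mc$ and $u'=mu$.
\end{proof}

In the language of groups, the condition of the lemma reads
\[
\forall g\ \exists h\ \exists s,t\in M\ \bigl(\,[c',g]=[c,h]\,[[s,g],g]\ \wedge\ [u',g]=[u,h]\,[[t,g],g]\,\bigr).
\]
Let $E(c,c',u,u')$ be the conjunction of this formula with ``$c,c',u,u'\in M$ and $c\neq1$''.

\begin{cor}\label{co:Z}
For $c\in M\smallsetminus\{1\}$, let $\Z_c$ be the cyclic group $\langle c\rangle$ with the ring structure for which $c^m\mapsto m$ is an isomorphism onto $\Z$. The ring $\Z_c$ and its action $(c^m,u)\mapsto u^m$ on $M$ are definable in $G$ with the parameter $c$, by formulas that do not depend on $c$.
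\end{cor}

\begin{proof}
The formula $E(c,c',c,c')$ says that $c'\in\langle c\rangle$, and $E(c,c^m,u,u')$ says that $u'=u^m$. The addition of $\Z_c$ is the group operation, its unit is $c$, and its multiplication is the restriction of the action to $\langle c\rangle$.
\end{proof}

\subsection{Interpretation of word evaluation in $G$}

By a \emph{word} we mean an element of the free monoid on $X_1,\dots,X_{2n}$. For any tuple $y=(y_1,\dots,y_n)\in G^n$, put $y_{n+i}=y_i^{-1}$, and let $w(y)$ be the value of the word $w$ under $X_j\mapsto y_j$. For $k=(k_1,\dots,k_{2n})\in\Z^{2n}$, consider the submodule
\[
M(y,k)=\sum_{j=1}^{2n}M(\bar y_j-k_j).
\]
Define integers $d_j(w,k)$, $1\leq j\leq 2n$, to be $0$ for the empty word, and recursively
\[
d_j(wX_i,k)=\begin{cases}k_i\,d_j(w,k)+1&\text{if } j=i,\\ k_i\,d_j(w,k)&\text{if } j\neq i.\end{cases}
\]

\begin{lemma}\label{le:word}
Let $g\in G$, $y\in G^n$, and let $w$ be a word. Then $g=w(y)$ if and only if
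\begin{equation}\label{eq:word}
[z,g]\equiv\sum_{j=1}^{2n}d_j(w,k)\,[z,y_j]\pmod{M(y,k)}
\end{equation}
for all $z\in G$ and $k\in\Z^{2n}$.
\end{lemma}

\begin{proof}
By \eqref{eq:comm} we have $[z,w(y)y_i]\equiv k_i[z,w(y)]+[z,y_i]$ modulo $M(y,k)$. Induction on the length of $w$ shows that $g=w(y)$ satisfies \eqref{eq:word}.

Conversely, let $g$ satisfy \eqref{eq:word} and fix $z$. Then $u=[z,g]-[z,w(y)]$ lies in $M(y,k)$ for every $k$. Suppose that $u$ has a non-zero coordinate $P\in R$. Choose positive integers $\alpha_1,\dots,\alpha_n$ with $P(\alpha)\neq0$, and a prime $p$ dividing neither the $\alpha_i$ nor the numerator of $P(\alpha)$. Then $a_i\mapsto\alpha_i$ defines a ring homomorphism $f\colon R\to\Z/p\Z$ with $f(P)\neq0$. Take integers $k_j$ representing the residues $f(\bar y_j)$. For this $k$, the map $f$ kills all coordinates of all elements of $M(y,k)$, a contradiction.

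Thus $[z,g]=[z,w(y)]$ for every $z$. So $g$ and $w(y)$ induce the same inner automorphism, and they are equal by Lemma \ref{le:center}.
\end{proof}

Fix a computable bijection $s\mapsto w_s$ from $\Z$ onto the set of words.

\begin{cor}\label{co:V}
There is a formula $V$ of the language of groups such that for all $c\in M\smallsetminus\{1\}$, $s\in\Z$, $g\in G$ and $y\in G^n$,
\[
G\models V(c^s,g,y,c)\iff g=w_s(y).
\]
\end{cor}

\begin{proof}
By Lemma \ref{le:word}, the equality $g=w_s(y)$ is equivalent to
\[
\forall z\ \forall k\in\Z^{2n}\ \exists t_1,\dots,t_{2n}\in M\quad
[z,g]=\prod_{j=1}^{2n}[z,y_j]^{d_j(w_s,k)}\,(y_j^{-1}t_jy_j)\,t_j^{-k_j}.
\]
Read the integers here as elements of $\Z_c$. The functions $(s,k)\mapsto d_j(w_s,k)$ are computable, hence definable in the ring $\Z_c$ by Theorem \ref{th:godel}. This ring and its action on $M$ are definable by Corollary \ref{co:Z}.
\end{proof}

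\subsection{Regular bi-interpretability of $G$ and $\Z$}

For each $g\in G$, choose the first $s$ in the list $0,1,-1,2,-2,\dots$ with $w_s(x)=g$. Let $S\subseteq\Z$ be the set of chosen integers, with the group structure that makes $s\mapsto w_s(x)$ an isomorphism onto $G$. Since the word problem is decidable, $S$ and its operations are computable. By Theorem \ref{th:godel} we obtain an absolute injective interpretation $\Gamma$ of $G$ in $\Z$, with $\Gamma(\Z)=S$. Let $\xi$ be the basis of $S$ corresponding to $x$.

For $y\in G^n$, define $\mu_y\colon S\to G$ by $\mu_y(s)=w_s(y)$. This is the isomorphism $\mu_x$ followed by the endomorphism $x\mapsto y$ of $G$. So $\mu_y$ is a homomorphism that takes $\xi$ to $y$, and it is bijective exactly when $y$ is a basis.

\begin{theorem}\label{th:bases}
The set of bases of $G$ is absolutely definable in $G$.
\end{theorem}

\begin{proof}
Let $\psi(y)$ say that $c=[y_2,y_1]\neq1$ and that $V(\cdot,\cdot,y,c)$ defines a bijection from $\Gamma(\Z_c)$ onto $G$. The map in question is $c^s\mapsto\mu_y(s)$, and every basis has $[y_2,y_1]\neq1$. Hence $\psi(y)$ holds if and only if $y$ is a basis.
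\end{proof}

\begin{theorem}\label{th:main}
A free metabelian group $G$ of finite rank $n\geq2$ is regularly, strongly and injectively bi-interpretable with $\Z$.
\end{theorem}

\begin{proof}
For a basis $y$, put $c=[y_2,y_1]$ and $\Delta(G,y)=\Z_c$. By Corollary \ref{co:Z} and Theorem \ref{th:bases}, $(\Delta,\psi)$ is a regular injective interpretation of $\Z$ in $G$. We check the conditions of Definition \ref{def:bi}.

1) The formula $V(\cdot,\cdot,y,[y_2,y_1])$ defines the isomorphism $c^s\mapsto\mu_y(s)$ from $\Gamma(\Z_c)$ onto $G$.

2) The relation ``$t\in S^n$ and $r=[t_2,t_1]^m$ in the group $S$'' is computable in $(r,m,t)$, so it is defined in $\Z$ by a formula $\theta_\Z(r,m,t)$. For a basis $t$ of $S$, this formula defines the isomorphism $[t_2,t_1]^m\mapsto m$ from $\Delta(S,t)$ onto $\Z$.

3) Take $\mu_\Gamma=\mu_y$ and $\mu_\Delta\colon c^m\mapsto m$. Then $\mu_\Gamma\circ\mu_\Delta$ is the map in 1). Also $\mu_\Gamma^{-1}(y)=\xi$, and $\mu_\Delta\circ\mu_\Gamma$ sends $[\xi_2,\xi_1]^m$ to $m$, so it is the map in 2) for $t=\xi$.
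\end{proof}

\section{Groups elementarily equivalent to $G$}

For a ring $\tZ\equiv\Z$, the group $G(\tZ)=\Gamma(\tZ)$ is called the \emph{non-standard model} of $G$ over $\tZ$. Up to isomorphism, it does not depend on the absolute interpretation of $G$ in $\Z$ that is used \cite{DM}. The next theorem follows from Theorem \ref{th:main} by a general argument from \cite{DM,MN}, which we include for completeness.

\begin{theorem}\label{th:class}
A group $H$ is elementarily equivalent to $G$ if and only if $H\cong G(\tZ)$ for some ring $\tZ\equiv\Z$. This ring is determined by $H$ up to isomorphism.
\end{theorem}

\begin{proof}
If $\tZ\equiv\Z$, then $\Gamma(\tZ)\equiv\Gamma(\Z)$, because sentences about the group translate into sentences about the ring.

Let $H\equiv G$, and choose $y\in\psi(H)$. For each sentence $\sigma$ true in $\Z$, the statement ``for every tuple satisfying $\psi$, the formulas $\Delta$ define a ring satisfying $\sigma$'' holds in $G$, hence in $H$. So $\tZ=\Delta(H,y)$ is elementarily equivalent to $\Z$. Condition 1) of Definition \ref{def:bi} is a single sentence true in $G$. It holds in $H$ and gives $H\cong\Gamma(\tZ)$.

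Likewise, condition 2) is a sentence true in every $\tZ\equiv\Z$. It gives $\tZ\cong\Delta(G(\tZ),t)$ for every $t\in\psi(G(\tZ))$, so the ring can be recovered from the group.
\end{proof}

To describe the structure of $G(\tZ)$ we use the normal forms of \cite{MRom,KMS,KM}, which can be read off from the Magnus embedding. For $0\leq i\leq n$, let $R_i=\Z[a_1^{\pm1},\dots,a_i^{\pm1}]$, and let $\pi_i\colon R\to R_i$ be the substitution $a_{i+1}=\dots=a_n=1$. For $i\geq1$, $P\in R$, $m\in\Z$ and $\gamma\in\Z^n$, put
\[
\partial_iP=\frac{\pi_iP-\pi_{i-1}P}{a_i-1}\in R_i,\qquad
\varepsilon_i(m)=\frac{a_i^m-1}{a_i-1},\qquad
a^\gamma=a_1^{\gamma_1}\cdots a_n^{\gamma_n}.
\]
We write $u^P$ for $uP$ when using multiplicative notation, and $D_j(g)$ for the coordinates of $D(g)$. By \eqref{eq:D}, an element
\begin{equation}\label{eq:nf}
g=x_1^{\gamma_1}\cdots x_n^{\gamma_n}\prod_{1\leq j<i\leq n}[x_i,x_j]^{\beta_{ij}},\qquad \gamma_i\in\Z,\quad\beta_{ij}\in R_i,
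\end{equation}
has $D_j(g)=D_j(\gamma,\beta)$, where
\begin{equation}\label{eq:Dj}
D_j(\gamma,\beta)=\varepsilon_j(\gamma_j)\prod_{l>j}a_l^{\gamma_l}+\sum_{l<j}(a_l-1)\beta_{jl}-\sum_{l>j}(a_l-1)\beta_{lj}.
\end{equation}

\begin{prop}\label{pr:nf}
Every $g\in G$ has exactly one expression \eqref{eq:nf}. If $g$ and $h$ have coordinates $(\gamma,\beta)$ and $(\delta,\nu)$, then $gh$ has coordinates $(\gamma+\delta,f)$, where
\begin{equation}\label{eq:mult}
f_{ij}=\partial_i\bigl(D_j(\gamma+\delta,0)-D_j(\gamma,\beta)\,a^\delta-D_j(\delta,\nu)\bigr).
\end{equation}
\end{prop}

\begin{proof}
Let $j<i$. The operator $\partial_i$ kills $R_{i-1}$ and all multiples of $a_l-1$ with $l>i$. So \eqref{eq:Dj} gives
\begin{equation}\label{eq:beta}
\beta_{ij}=\partial_i\bigl(D_j(\gamma,0)-D_j(\gamma,\beta)\bigr).
\end{equation}
Since $\bar g=a^\gamma$, this proves uniqueness.

For existence it suffices to consider $u\in M$. Put $\beta_{ij}=-\partial_iD_j(u)$ and $v=u-\sum[x_i,x_j]\beta_{ij}\in M$. By \eqref{eq:beta}, the coordinates of $v$ satisfy $\partial_iv_j=0$ for all $i>j$, that is, $v_j\in R_j$. Now
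\begin{equation}\label{eq:fox}
\sum_j(a_j-1)D_j(g)=\bar g-1\qquad(g\in G),
\end{equation}
as both sides obey the product rule in \eqref{eq:D} and agree on the generators. If $j$ were the largest index with $v_j\neq0$, then \eqref{eq:fox} applied to $v$ would give $0\neq(a_j-1)v_j\in R_{j-1}$. This is impossible, because $\pi_{j-1}$ fixes $R_{j-1}$ and kills $a_j-1$. Hence $v=0$.

Finally, \eqref{eq:mult} is \eqref{eq:beta} for the element $gh$, combined with \eqref{eq:D}.
\end{proof}

Formula \eqref{eq:mult} can be expanded by the rule $\partial_i(PQ)=\partial_iP\cdot\pi_iQ+\pi_{i-1}P\cdot\partial_iQ$. With $b_{ij}(\gamma)=\varepsilon_j(\gamma_j)\varepsilon_i(\gamma_i)\prod_{j<l<i}a_l^{\gamma_l}$, it becomes
\begin{align*}
f_{ij}={}&\nu_{ij}+b_{ij}(\gamma+\delta)-b_{ij}(\delta)\\
&+\Bigl(\bigl(\beta_{ij}-b_{ij}(\gamma)\bigr)a_i^{\delta_i}-\varepsilon_i(\delta_i)\,\pi_{i-1}D_j(\gamma,\beta)\Bigr)\prod_{l<i}a_l^{\delta_l},
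\end{align*}
where $\pi_{i-1}D_j(\gamma,\beta)$ is \eqref{eq:Dj} with the factors and summands of index $l\geq i$ omitted. Since $a_l^m=1+(a_l-1)\varepsilon_l(m)$, each $f_{ij}$ is a fixed polynomial over $R$ in the entries of $\beta$ and $\nu$ and in values of the functions $\varepsilon_l$.

Fix a computable coding of $R$ by integers, and identify $G$ with $S$ and $x$ with $\xi$. The sets $M$ and $R_i$, the operations of $R$, its action on $M$, and the maps $D$, $\pi_i$, $\partial_i$, $\varepsilon_i$, $g\mapsto\bar g$, $\gamma\mapsto a^\gamma$ and $(g,m)\mapsto g^m$ are all computable. By Theorem \ref{th:godel} they are defined by formulas, which may be read in any $\tZ\equiv\Z$. We keep the names of the maps, and denote the resulting sets by $\widetilde M$, $\widetilde R_i$ and $\widetilde R$. Here $\widetilde R$ is the ring of non-standard Laurent polynomials of \cite{MN}.

Following \cite{MR}, a group $H$ with a map $(g,\alpha)\mapsto g^\alpha$ from $H\times\tZ$ to $H$ is \emph{$\tZ$-exponential} if
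\[
g^1=g,\quad g^0=1^\alpha=1,\quad g^{\alpha+\alpha'}=g^\alpha g^{\alpha'},\quad g^{\alpha\alpha'}=(g^\alpha)^{\alpha'},\quad (h^{-1}gh)^\alpha=h^{-1}g^\alpha h,
\]
and $(gh)^\alpha=g^\alpha h^\alpha$ whenever $g$ and $h$ commute.

\begin{theorem}\label{th:structure}
Let $H\equiv G$, and identify $H$ with $G(\tZ)$ by Theorem \ref{th:class}.
\begin{enumerate}
\item[1)] The commutator subgroup $H'$ is an $\widetilde R$-module generated by the elements $[x_i,x_j]$, and $g\in H$ acts on it by conjugation as multiplication by $\bar g$.
\item[2)] Every element of $H$ has exactly one expression \eqref{eq:nf} with $\gamma_i\in\tZ$ and $\beta_{ij}\in\widetilde R_i$. These expressions are multiplied according to Proposition \ref{pr:nf}.
\item[3)] The group $H$ is $\tZ$-exponential. The map $D\colon H\to\widetilde R^{\,n}$ is injective, and powers are determined by
\[
D(g^\alpha)=\frac{\bar g^\alpha-1}{\bar g-1}\,D(g)\quad(g\notin H'),\qquad D(g^\alpha)=\alpha D(g)\quad(g\in H').
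\]
\end{enumerate}
\end{theorem}

\begin{proof}
With $\widetilde M$ in place of $H'$, these assertions are first-order sentences about $\tZ$. They are true for $\Z$ by Proposition \ref{pr:nf}, the Magnus embedding, \eqref{eq:D} and \eqref{eq:fox}, so they are true for $\tZ$.

It remains to see that $\widetilde M=H'$. Modulo $\sum_lM(a_l-1)$, all the $a_l$ act trivially on $M$. By \eqref{eq:comm}, for $P\in R$ and $m=\pi_0P$ we therefore have $[x_i,x_j]P\equiv m[x_i,x_j]\equiv[x_i,x_j^m]$. Hence every element of $M$ has the form $\prod_{j<i}[x_i,x_j^{m_{ij}}]\prod_l[t_l,x_l]$ with $t_l\in M$. So $M$ is a subgroup that contains all commutators and consists of products of $n(n+1)/2$ commutators. The same then holds for $\widetilde M$ in $H$, and $\widetilde M=H'$.
\end{proof}

\end{document}
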